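\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title{Classification of four-manifolds with almost nonnegative isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the classification of compact four-manifolds with positive isotropic curvature to complete four-manifolds whose isotropic curvature may vanish or be slightly negative. We assume bounded geometry and a positive lower bound for the scalar curvature, but no bound for the diameter. Apart from $\CP^2$, such a manifold, if orientable, is obtained by surgery on circles from a connected sum of $\Sp^4$ and quotients of $\Sp^3\times\R$. Every compact manifold in this list occurs. We also treat the nonorientable case, and we show that the classification fails for collapsed metrics.
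\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected Riemannian four-manifold, with sectional curvature $K$ and scalar curvature $R$. For $x\in M$ put
$$\sigma(x)=\tfrac12\min\,(R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}),$$
the minimum being taken over the orthonormal frames at $x$. The metric has \emph{positive isotropic curvature} (PIC) if $\sigma>0$, and it is \emph{uniformly PIC} if $\inf\sigma>0$. It has \emph{bounded geometry} if it is complete, $|K|$ is bounded, and the volumes of unit balls have a positive lower bound.

Isotropic curvature goes back to Micallef and Moore \cite{MM}. Hamilton \cite{H97} introduced Ricci flow with surgery to study it in dimension four. His program was carried out by Chen and Zhu \cite{CZ06} and completed in \cite{CTZ}.

\medskip
\textbf{Theorem (Chen--Tang--Zhu).} \textit{The compact four-manifolds which carry a PIC metric are exactly the finite connected sums of $\Sp^4$, $\RP^4$ and manifolds $(\Sp^3\times\R)/G$, with $G$ a discrete group of isometries of the round cylinder acting freely and cocompactly.}
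\medskip

Huang \cite[Theorems 1.1 and 1.3]{Hu} extended this to complete manifolds and orbifolds.

\medskip
\textbf{Theorem (Huang).} \textit{A uniformly PIC four-manifold of bounded geometry is diffeomorphic to a possibly infinite connected sum of $\Sp^4$, $\RP^4$ and manifolds $(\Sp^3\times\R)/G$, with $G$ a discrete group of isometries acting freely. A uniformly PIC four-orbifold of bounded geometry is a possibly infinite orbifold connected sum of spherical orbifolds.}
\medskip

For higher dimensions we refer to Brendle \cite{B}, Huang \cite{Hu2} and Brendle--Tsiamis \cite{BT}. All these results need a positive lower bound for the isotropic curvature. In dimension four this is what keeps the flow from forming singularities modelled on $\Sp^2\times\R^2$.

Compact manifolds with $\sigma\ge0$ are understood through the strong maximum principle; see Micallef--Wang \cite{MW} and Seshadri \cite{Se}. If the geometry \emph{and the diameter} are bounded, a slightly negative lower bound can be reduced to that case by passing to a limit, as in \cite{PT,BCW}, and no new manifolds appear. These arguments do not cover compact manifolds of large diameter with $\sigma\ge-\eps$, nor open manifolds with $\sigma>0$ and $\inf\sigma=0$. In both situations new manifolds do appear, and they are the subject of this paper. We consider complete metrics with
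\begin{equation}\label{hyp}
K\le1,\qquad R\ge\rho,\qquad \operatorname{vol}B(x,1)\ge v\ \text{ for all }x,\qquad \sigma\ge-\eps .
\end{equation}
\emph{Surgery on circles} replaces each member of a locally finite disjoint family of tubes $B^3\times\Sp^1$ by $\Sp^2\times D^2$. The family may be empty. We write $Q$ for the nonorientable quotient of $\Sp^2\times\Sp^2$ by the group of order four generated by $(x,y)\mapsto(y,-x)$.

\medskip
\textbf{Main Theorem.} \textit{For all $\rho,v>0$ there is $\eps=\eps(\rho,v)>0$ with the following property. Let $M$ be a complete four-manifold satisfying \eqref{hyp} which contains no $\RP^2$ with trivial normal bundle (for instance, $M$ is orientable). Then $M$ is diffeomorphic to $\CP^2$, to $Q$, or to a manifold obtained by surgery on circles from a possibly infinite connected sum of $\Sp^4$, $\RP^4$ and manifolds $(\Sp^3\times\R)/G$. If $M$ is compact, so is the connected sum.}

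\textit{Conversely, for each compact manifold in this list there are $\rho,v>0$ such that it carries a metric satisfying \eqref{hyp} for every $\eps>0$.}
\medskip

The assumption on $\RP^2$ only simplifies the statement. Theorem \ref{general} and Proposition \ref{examples} remove it. After scaling, every compact PIC manifold satisfies \eqref{hyp} for some $\rho,v$ and all $\eps$. Fixed small constants $\rho,v$ already allow infinitely many manifolds without PIC metrics, such as the products of $\Sp^2$ with closed surfaces. Here are two consequences.

\medskip
\textbf{Corollary 1.} \textit{A compact simply connected four-manifold satisfying \eqref{hyp} with $\eps=\eps(\rho,v)$ is homeomorphic to $\Sp^4$, $\CP^2$, $\#_k(\Sp^2\times\Sp^2)$ or $\#_k(\CP^2\#\overline{\CP}{}^2)$. Each of these satisfies \eqref{hyp} for some $\rho,v$ and every $\eps>0$. So does a compact four-manifold with any prescribed finitely presented fundamental group.}

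\begin{proof}
The connected sums in the Main Theorem have $b_2=0$, and surgery preserves the signature. So the manifold is $\CP^2$ or has signature zero, and Freedman's theorem \cite{F} gives the list. The examples other than $\CP^2$ come from surgery on circles in $\Sp^4$, and on circles in $\#_k(\Sp^3\times\Sp^1)$ which represent the relators of a presentation.
\end{proof}

For open manifolds with $\sigma\ge0$ the surgeries can be moved off any compact set. This gives much stronger restrictions.

\medskip
\textbf{Corollary 2.} \textit{Let $M$ be a noncompact orientable four-manifold of bounded geometry with $\sigma\ge0$ and $\inf R>0$. Then every compact domain in $M$ embeds smoothly in a compact PIC manifold. The intersection form of $M$ vanishes, and every finitely presented subgroup of $\pi_1(M)$ is virtually free. If $M$ is simply connected, every compact domain in $M$ embeds smoothly in $\Sp^4$.}

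\begin{proof}
By Theorem \ref{general}, a given compact domain $\Omega$ lies in the complement of the surgery circles in a connected sum $X$ as in Huang's theorem. It meets finitely many summands and connecting spheres. A compact part of a noncompact summand $(\Sp^3\times\R)/G$ embeds in a compact quotient of $\Sp^3\times\R$, by truncating and doubling. Hence $\Omega$ embeds in a compact orientable PIC manifold, and such a manifold has $b_2=0$.

A finitely presented subgroup $\Gamma\subset\pi_1(M)$ is induced by a map from a finite complex with fundamental group $\Gamma$. Choose $\Omega$ to contain its image. The inclusion of $\Gamma$ then factors through $\pi_1(X\setminus\text{circles})=\pi_1(X)$, a free product of virtually cyclic groups. So $\Gamma$ is virtually free.

If $M$ is simply connected, choose a compact domain $\Omega'\supset\Omega$ in which all loops of $\Omega$ contract, and embed $\Omega'$ in a compact PIC manifold. Then $\Omega$ lifts to the universal cover. By \cite[Corollary 1]{CTZ} this is the universal cover of $\Sp^4$ or of some $\#_k(\Sp^3\times\Sp^1)$, hence an open subset of $\Sp^4$.
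\end{proof}

The proof of the Main Theorem has three steps. First we show that, unless $M$ is $\CP^2$, each point lies at bounded distance from a point where $\sigma$ has a definite positive size, or from a large region which is almost a product of a two-sphere and a surface. Next we replace one $\Sp^2\times D^2$ in such a region by $B^3\times\Sp^1$. The main point is that this can be done so as to create a definite amount of positive isotropic curvature while losing almost nothing elsewhere. Finally, when such surgeries have been made along a net, a conformal change spreads the positivity over the whole manifold, and the two theorems above apply. We never have to continue the Ricci flow through a singularity of type $\Sp^2\times\R^2$.

Several ingredients come from earlier work. The smoothing argument follows Petersen--Tao \cite{PT}, and the rigidity of the limits follows \cite{H86,MW}. The second variation in Lemma \ref{myers} is that of Ni--Zheng \cite{NZ}. The conformal covariance of $\sigma$ was used by Gursky \cite{G} and Chen--Zhu \cite{CZ14}. Hoelzel's theorem \cite{Ho} implies that surgery on circles preserves the condition $\sigma>-\eps R$, but it does not give bounds independent of $\eps$. Our examples use conformal changes of products with $\Sp^2$, as do those of Chow--Wang \cite{CW}.

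One would like to drop the volume bound from \eqref{hyp}. For compact manifolds and $\rho>2$ there is a classification without it (Proposition \ref{largerho}). In general the Main Theorem is false without it: Proposition \ref{collapse} gives a counterexample homeomorphic to $\CP^2\#\CP^2$. We do not know the full list in the collapsed case. We also prove only a partial converse for open manifolds, and our constant $\eps$ is not explicit.

Section 2 contains the general statement and the construction of examples. Sections 3 and 4 carry out the first two steps of the proof. Section 5 completes the proof and gives the collapsed counterexample. The conformal lemma is proved in the Appendix.

\section{Surgery on circles}

All manifolds and orbifolds are connected. Given a local orientation, write the curvature operator on $\Lambda^2_+\oplus\Lambda^2_-$ as
$$\begin{pmatrix}A&B\\B^t&C\end{pmatrix},\qquad A=W_++\frac R{12},\quad C=W_-+\frac R{12}.$$
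Let $a_1\le a_2\le a_3$ and $c_1\le c_2\le c_3$ be the eigenvalues of $A$ and $C$, and put $\alpha=a_1+a_2$, $\gamma=c_1+c_2$. Then
$$\sigma=\min(\alpha,\gamma)=R/6-\lambda_{\max}(W).$$
We also use $\sigma^*=\max(\alpha,\gamma)$, which does not depend on the orientation either. The span of $e_1\wedge e_3$, $e_1\wedge e_4$, $e_2\wedge e_3$, $e_2\wedge e_4$ is the sum of a plane in $\Lambda^2_+$ and a plane in $\Lambda^2_-$, so
\begin{equation}\label{four}
K_{13}+K_{14}+K_{23}+K_{24}\ge\alpha+\gamma .
\end{equation}
The transformation laws of $R$ and $W$ give
\begin{equation}\label{conf}
\sigma(u^2g)=u^{-3}Lu,\qquad L=-\Delta+\sigma(g).
\end{equation}
A product of surfaces with curvatures $K_1,K_2$ has $A$ and $C$ with eigenvalues $0,0,(K_1+K_2)/2$. Thus $\sigma=0$ if $K_1+K_2\ge0$. On a product $Y^3\times\R$, the function $2\sigma$ is the least Ricci curvature of $Y$.

To allow for projective planes we extend the notion of surgery. Throughout, $H$ denotes $\{1\}$ or $\{\pm1\}\subset O(3)$, and $F=\Sp^2/H$. Let $X$ be a four-orbifold with a locally finite family of disjoint tubes $(B^3/H)\times\Sp^1$, outside which it is a manifold. The group $H$ may depend on the tube. Replacing each tube by $F\times D^2$ gives a manifold $M$, and we say that $M$ is obtained from $X$ by \emph{surgery on circles}. If $M$ contains no $\RP^2$ with trivial normal bundle, then $X$ is a manifold.

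\begin{theorem}\label{general}
For all $\rho,v>0$ there is $\eps>0$ with the following property. Let $M$ be a complete four-manifold satisfying \eqref{hyp}, not diffeomorphic to $\CP^2$ or $Q$. Then $M$ is obtained by surgery on circles from an orbifold $X$ which has a uniformly PIC metric of bounded geometry.

If $M$ is noncompact and $\sigma\ge0$, the pieces $F\times D^2$ can be chosen disjoint from any given compact subset of $M$.
\end{theorem}

This is proved in Sections 3 to 5. We first construct the examples.

\begin{proposition}\label{examples}
Let $M$ be obtained by surgery on circles from a compact PIC orbifold $X$.

(i) The complement of the circles in $X$ has a PIC metric of bounded geometry with $\inf R>0$.

(ii) There are $\rho,v>0$ such that $M$ has a metric satisfying \eqref{hyp} for every $\eps>0$.
\end{proposition}

By (i), the manifold $\Sp^2\times\R^2=\Sp^4\setminus\Sp^1$ has such a metric. It is not one of the connected sums in Huang's theorem, since these have $\pi_2=0$. So surgeries are needed in Theorem \ref{general} even when $\sigma>0$.

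\begin{proof}
We describe the construction near one circle. It is made near all of them at once, and it is $H$-invariant. Fix a cutoff function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

\emph{Step 1: flattening the tube.} Let $g_0$ be the PIC metric. Take Fermi coordinates $(x,\theta)$ along the circle, using an orthonormal normal frame homotopic to the framing of the surgery. Put $r=|x|$ and $e=dx^2+d\theta^2$, so that $g_0-e=O(r)$. The metrics $g_\tau=g_0+\chi(r/\tau)(e-g_0)$ converge uniformly to $g_0$ as $\tau\to0$. They differ from $g_0$ on a set of volume $O(\tau^3)$, where their curvature is $O(\tau^{-1})$. Hence $\sigma(g_\tau)\to\sigma(g_0)$ in $L^2$. By the embedding $W^{1,2}\subset L^4$, the operator $L$ of $g_\tau$ is positive for small $\tau$. Fix such a metric $g=g_\tau$ and a first eigenfunction $\phi>0$. Then $L\phi>0$, and $g=e$ on a tube $\{r\le r_0\}$.

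\emph{Step 2: opening the end.} On the complement of the circles put
$$u=\chi(r/r_0)\,(r^{-1}+r^{-1/2})+\Lambda\,(1-\chi(r/r_1))\,\phi,\qquad r_1<r_0/2 .$$
Fix $\Lambda$ so large that $Lu>0$ outside $\{r<r_0/2\}$. Inside this tube, $L$ of the first term is $\frac14r^{-5/2}$. And $L$ of the second term is nonnegative except on $\{r_1/2\le r\le r_1\}$, where it is $O(r_1^{-2})$. So $Lu>0$ everywhere if $r_1$ is small, and $u^2g$ is PIC. With $t=-\log r$, its end has the form
\begin{equation}\label{end}
w(t)^2\big(g_F+dt^2+\ell(t)^2d\theta^2\big),\qquad w=1+e^{-t/2},\quad \ell=e^t,
\end{equation}
where $g_F$ has curvature one.

Change $\ell$ far out, so that $y=\ell'/\ell$ decreases from $1$ to $3/4$ and then stays constant. The surface factor has curvature $\kappa=-y'-y^2\ge-1$. By \eqref{conf}, the metric \eqref{end} now has
$$\sigma=\tfrac14(2y-1)\,w^{-3}e^{-t/2}>0,\qquad R=2(1+\kappa)w^{-2}+6\sigma>0,$$
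and $R\to7/8$ at infinity. The geometry is bounded. This proves (i).

\emph{Step 3: closing the end.} Let $T$ be large. On $[T,T+1]$ cut off the term $e^{-t/2}$ in $w$. This changes $\sigma$ and $R$ by $O(e^{-T/2})$. On $[T+1,T+2]$ let $y$ decrease to $0$. This keeps $\kappa\ge-9/16$ and makes the surface factor a flat cylinder of large circumference. Close the cylinder at $t=T+3$ with a dilate of a fixed rotationally symmetric disc of nonnegative curvature. We obtain a metric on $M$ with $\sigma\ge-Ce^{-T/2}$. It has an upper bound for $|K|$ and positive lower bounds for $R$ and the injectivity radius, all independent of $T$. A fixed rescaling gives (ii).
\end{proof}

\section{Regions where the isotropic curvature is almost zero}

\subsection{Smoothing}

Suppose that $g$ is complete, $K\le1$, $R\ge\rho$ and $\sigma\ge-\eps$, where $0\le\eps\le1$. By \eqref{four}, $K\ge-5$. By Shi's theorem \cite{Sh}, there is a complete Ricci flow starting at $g$ on a fixed interval $[0,T]$, with uniformly bounded curvature and with $|\nabla^kRm|\le C_k$ on $[T/2,T]$. The bound $R\ge\rho$ is preserved. In an evolving orthonormal frame we have \cite{H86}
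\begin{equation}\label{evA}
(\partial_t-\Delta)A=2(A^2+2A^{\#}+BB^t),
\end{equation}
where $A^\#$ is the adjugate of $A$. Hence, in the barrier sense,
\begin{equation}\label{eva}
(\partial_t-\Delta)\alpha\ge2(a_1^2+a_2^2)+4a_3\alpha,
\end{equation}
and likewise for $\gamma$. The maximum principle gives $\sigma\ge-C\eps$ on $[0,T]$, with $C$ universal.

Fix $\rho$, $T$ and the $C_k$. We call a metric \emph{$\eps$-regular} if it is the final metric of a complete Ricci flow on $[T/2,T]$ with $|\nabla^kRm|\le C_k$ for all $k\ge0$, $R\ge\rho$ and $\sigma\ge-\eps$. No volume bound is used in this section.

\begin{lemma}\label{kahler}
Let $(M_i,g_i)$ be oriented and $\eps_i$-regular, with $\eps_i\to0$ and $\alpha(x_i)\to0$. Then for each $r$ the following hold uniformly on $B(x_i,r)$. We have $a_1,a_2\to0$, and the unit eigenform $\omega$ of $a_3$, defined up to sign, satisfies $|\nabla\omega|+|\nabla^2\omega|\to0$.
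\end{lemma}

\begin{proof}
Pull the flows back by $\exp_{x_i}$ to a ball $U$ of a fixed small radius $r_0$. A subsequence converges smoothly to a Ricci flow on $U\times(T/2,T]$ with $\alpha\ge0$ and $\alpha(0,T)=0$. By \eqref{eva} and the strong maximum principle, $\alpha\equiv0$, and then $a_1=a_2=0$. Thus $A=a_3\,\omega\otimes\omega$ with $a_3=R/4>0$. For $\xi\perp\omega$, equation \eqref{evA} gives
$$0\le\langle(\partial_t-\Delta)A\,\xi,\xi\rangle=-2a_3|\langle\nabla\omega,\xi\rangle|^2 .$$
So $\omega$ is parallel in the limit. This applies to every subsequence, which proves the lemma for $r=r_0/2$. In particular $\alpha(y_i)\to0$ for all choices of $y_i\in B(x_i,r_0/2)$. Finitely many repetitions give any $r$.
\end{proof}

If $\sigma^*(x_i)\to0$, the lemma applies to both orientations. The limits then have local parallel forms in both $\Lambda^2_+$ and $\Lambda^2_-$, so they are locally products of surfaces.

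\subsection{Almost product regions}

\begin{lemma}\label{myers}
For each $\eta>0$ there is $\delta_1>0$ with the following property. If $(M,g)$ is $\delta_1$-regular and $\sigma(x)\le\delta_1$, then either $M$ is diffeomorphic to $\CP^2$, or there is a point $y$ with $\sigma^*(y)\le\eta$ and $d(x,y)\le D:=10/\sqrt\eta$.
\end{lemma}

\begin{proof}
Take counterexamples $(M_i,g_i,x_i)$ with $\delta_1\to0$. Pass to the universal covers $\tilde M_i$, oriented so that $\alpha(x_i)\to0$. By Lemma \ref{kahler}, $\alpha\to0$ on the closed ball of radius $D$ about $x_i$. Hence $\gamma>\eta$ there.

Let $J$ be the almost complex structure of $\sqrt2\,\omega$. Along a unit speed geodesic of length $D$ from $x_i$, choose a parallel orthonormal frame with $e_1$ tangent to the geodesic, and with $e_2=Je_1$ and $e_4=Je_3$ at $x_i$. By Lemma \ref{kahler}, these relations hold along the geodesic up to $o(1)$, and the curvature tensor is $J$-invariant up to $o(1)$. Thus $K_{13}=K_{24}+o(1)$ and $K_{14}=K_{23}+o(1)$. By \eqref{four}, $K_{13}+K_{14}\ge\eta/2-o(1)$. The index forms of $\sin(\pi s/D)e_3$ and $\sin(\pi s/D)e_4$ therefore have sum at most
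$$\frac D2\Big(\frac{2\pi^2}{D^2}-\frac\eta2+o(1)\Big)<0 .$$
So no such geodesic minimizes, and $\operatorname{diam}\tilde M_i\le2D$.

Being compact and simply connected, $\tilde M_i$ has Euler characteristic at least two. The Chern--Gauss--Bonnet formula bounds its volume from below. A subsequence therefore converges smoothly to a K\"ahler surface $N\cong\tilde M_i$ with $R>0$ and $\gamma\ge\eta$. The Weitzenb\"ock term $R/3-2W_-$ is at least $2\gamma$, so $b_2^-(N)=0$. Since $R>0$ there are no holomorphic two-forms, so $b_2(N)=1$ and $c_1(N)$ is a positive multiple of the K\"ahler class. A del Pezzo surface with $b_2=1$ is $\CP^2$. Every self-map of $\CP^2$ has a fixed point, so $M_i=\tilde M_i\cong\CP^2$, a contradiction.
\end{proof}

When $\rho$ is large, the almost product regions close up and no surgery is needed. The manifold $\Sp^2\times T^2$ shows that the constant $2$ below is optimal.

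\begin{proposition}\label{largerho}
For each $\rho>2$ there is $\eps>0$ such that a compact four-manifold with $K\le1$, $R\ge\rho$ and $\sigma\ge-\eps$ has a PIC metric, or is diffeomorphic to $\CP^2$, or is covered by $\Sp^2\times\Sp^2$.
\end{proposition}

\begin{proof}
The maximum principle gives $K\le1+Ct$ along the flow. Choose $T$ so small that $K\le1+(\rho-2)/8$ at time $T$. Consider a sequence of smoothed metrics with $\eps_i\to0$ and $\sigma^*(y_i)\to0$. In each local product limit, both factors have curvature at least $3(\rho-2)/8$. So $Ric\ge(\rho-2)/4$ on arbitrarily large balls in $\tilde M_i$, and Myers' theorem bounds the diameters. As in the last proof, a subsequence of the $\tilde M_i$ converges smoothly, now to a product of two spheres.

Hence there is $\eta>0$ such that, for small $\eps$, either $M$ is covered by $\Sp^2\times\Sp^2$ or $\sigma^*>\eta$ everywhere at time $T$. In the second case Lemma \ref{myers} shows that $M\cong\CP^2$ or that $\sigma>\delta_1$ everywhere at time $T$.
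\end{proof}

\section{Surgery in almost product regions}

\subsection{The model surgery}

\begin{proposition}\label{model}
Let $(N,h)$ be a complete four-manifold of bounded curvature with $R\ge\rho>0$, whose universal cover is a product of two surfaces. Suppose that $N$ is not diffeomorphic to $Q$. Then one can replace an embedded $F\times D^2\subset N$ by $(B^3/H)\times\Sp^1$, and give the resulting orbifold $N'$ a metric $h'$, so that

(a) $h'=h$ outside a compact set;

(b) $\sigma(h')\ge0$ everywhere, and $\sigma(h')>0$ along the core circle $\{0\}\times\Sp^1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the spherical factor.} Write $\tilde N=S\times\Sigma$, where $k:=\inf K_S\ge\inf K_\Sigma$. We have $K_S(p)+K_\Sigma(q)\ge\rho/2$ for all $p$ and $q$. With $c=\rho/4$ this gives
\begin{equation}\label{slack}
k\ge c,\qquad \min(K_\Sigma,0)\ge-k+c .
\end{equation}
In particular $S$ is a sphere. The top eigenlines of $A$ and $C$ determine the unordered pair of factors, so the deck group $\Gamma$ preserves this pair.

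Suppose that some $\varphi\in\Gamma$ exchanges the factors. Then $\chi(\tilde N)=4$, so $|\Gamma|$ divides $4$. After identifying $\Sigma$ with $S$ we may write $\varphi(x,y)=(y,jx)$ for an isometry $j$. As $\varphi$ has no fixed point, $j$ has none. So $\varphi$ has order four and $j$ is a free involution, which is conjugate to the antipodal map. Thus $N\cong Q$, which was excluded.

Hence $\Gamma$ acts on each factor. Its action on $\Sigma$ is proper because $S$ is compact. The kernel $H$ of this action acts freely on $S$, so $|H|\le2$. Choose $q\in\Sigma$ with stabilizer $H$. A small disc $D^2$ about $q$ gives an isometrically embedded product $F\times D^2\subset N$, where $F=S/H$.

\emph{Step 2: a cylindrical end in the other factor.} Put $m=c/4$. Let $w$ be the minimal positive solution on $N$ of
$$(-\Delta+m)w=2\pi\cdot(\text{area measure of }F\times\{q\}).$$
Its lift is a function on $\Sigma$, namely $2\pi$ times the sum of the Green's functions of $-\Delta_\Sigma+m$ with poles in the orbit $\Gamma q$. Outside $F\times D^2$ the Cheng--Yau estimate gives $|\nabla w|\le Cw$.

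If $N$ is noncompact, then $w\to0$ at infinity. Indeed, $N$ has a proper smooth function $b\ge0$ with bounded gradient and Laplacian \cite[Chapter I]{SY}. For small $\beta>0$ the function $e^{-\beta b}$ is a supersolution, so minimality gives $w\le Ce^{-\beta b}$ outside $F\times D^2$.

For small $\tau>0$ choose a smooth convex function $\Phi$ with $\Phi=0$ on $(-\infty,\tau]$, $\Phi'=1$ on $[2\tau,\infty)$ and $\Phi''\le2/\tau$. Then $f=\Phi(w)$ vanishes outside a compact set, and $f\ge\max(0,w-2\tau)$. In particular $we^{-2f}\le1$. Away from $F\times\{q\}$,
$$\Delta f=m\Phi'(w)w+\Phi''(w)|\nabla w|^2\le mw+C\tau .$$
By \eqref{slack}, the curvature of $e^{2f}g_\Sigma$ is
$$e^{-2f}(K_\Sigma-\Delta f)\ge\min(K_\Sigma,0)-m-C\tau\ge-k+c/2,$$
once $\tau$ is fixed small enough.

Let $z=e^{-t+i\theta}$ be an isothermal coordinate at $q$, with $g_\Sigma=e^{2\lambda}|dz|^2$. The Laplacian of $w+\log|z|$ is $O(\log(1/|z|))$, so this function is $C^1$ at $z=0$. Hence $e^{2f}g_\Sigma=e^{2U}(dt^2+d\theta^2)$, where $U$ tends to a constant as $t\to\infty$. For large $t$,
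$$U_{tt}+U_{\theta\theta}=e^{2\lambda-2t}(mw-K_\Sigma),$$
so by elliptic estimates the derivatives of $U$ tend to zero as well. We can therefore make $U$ constant far out, keeping the curvature greater than $-k$. Do this $\Gamma$-equivariantly and take the product with $S$. We obtain a metric on $N\setminus(F\times\{q\})$ with $\sigma=0$. It has a new end isometric to $F\times[0,\infty)\times\Sp^1$, and it equals $h$ outside a compact subset of $N$.

\emph{Step 3: the cap.} By the solution of the Weyl problem \cite{N}, $S$ is isometric to the boundary of a smooth convex body $\mathcal K\subset\R^3$. If $H\ne1$, the rigidity theorem of Cohn-Vossen extends its generator to an isometric involution of $\R^3$. This has no fixed point on $\partial\mathcal K$, so it is a central symmetry. In either case we may assume that $0$ is an interior point of $\mathcal K$ and that $H\subset\{\pm1\}$.

The function $d=\operatorname{dist}(\cdot,\partial\mathcal K)$ is concave on $\mathcal K$, and smooth on $\{d<d_0\}$ for some $0<d_0<d(0)$. Let $\mathcal C$ be the quadrant $[0,\infty)^2$ with its corner smoothly and convexly rounded inside $[0,d_0/2]^2$. The set
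$$\{(x,s)\in\mathcal K\times\R:\ (d(x),\,s-|x|^2)\in\mathcal C\}$$
is convex, since both entries are concave and $\mathcal C$ is closed under increasing either coordinate. Its boundary $Y$ is a smooth $H$-invariant hypersurface with nonnegative sectional curvature. It is a paraboloid near the origin, and it is the cylinder over $S$ for large $s$. For large $s_1$, radial projection from $(0,s_1)$ identifies $Y\cap\{s\le s_1\}$ equivariantly with $B^3$.

The product $(Y/H)\times\Sp^1$ has $\sigma\ge0$, with strict inequality on the core circle. Truncate it and the end made in Step 2, and glue them along $F\times\Sp^1$. This gives $(N',h')$.
\end{proof}

\subsection{Transplanting the surgery}

We now fix $\iota>0$ and consider regular metrics with injectivity radius at least $\iota$. An almost product region may be much further than $\eps$ from a product. The resulting gluing error must therefore be absorbed by the cap itself.

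\begin{definition}\label{dsurg}
Let $(M,g)$ be $\eps$-regular. A \emph{$\delta$-surgery at $x$} takes place in a compact domain $P$ with $x\in P\subset B(x,1/\delta)$. It replaces an $F\times D^2$ in the interior of $P$ by $(B^3/H)\times\Sp^1$, and gives the resulting piece $P'$ a metric $g'$ equal to $g$ near $\partial P$, such that

(i) $\sigma(g')\ge-2\eps$ on $P'$, and $\sigma(g')\ge\delta$ at some point of $P'$;

(ii) the diameter, $|Rm|$ and $|\nabla Rm|$ of $(P',g')$ are at most $1/\delta$;

(iii) unit balls in $(M\setminus P)\cup P'$ have volume at least $\delta$.
\end{definition}

\begin{proposition}\label{transplant}
There are $\eta>0$ and $0<\delta<1/3$, depending on $\rho$ and $\iota$, with the following property. Let $(M,g)$ be $\eps$-regular, $0\le\eps\le\eta$, with injectivity radius at least $\iota$, and let $M\not\cong Q$. If $\sigma^*(x)\le\eta$, then there is a $\delta$-surgery at $x$.
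\end{proposition}

\begin{proof}
A $\delta$-surgery is also a $\delta'$-surgery for $\delta'<\delta$. So it suffices to take a sequence $(M_i,g_i,x_i)$ of such manifolds with $\eps_i\to0$ and $\sigma^*(x_i)\to0$, and to find $\delta$-surgeries along a subsequence for one $\delta>0$.

A subsequence converges smoothly to a complete pointed manifold $(N,h)$. By Lemma \ref{kahler}, applied on the orientation covers, $\tilde N$ is a product of surfaces. If $N$ is compact then $M_i\cong N$ for large $i$. So in any case $N\not\cong Q$, and Proposition \ref{model} gives $(N',h')$.

If $N$ is compact, the operator $L$ of $h'$ is positive by (b). Take $P=M_i$ and $g'=u^2h'$, where $u>0$ is a first eigenfunction. This is a fixed PIC metric, and we are done.

Let $N$ be noncompact. Choose a connected compact smooth domain $P\subset N$ whose interior contains the base point and the set where $N$ or $h$ was changed. Let $P'\subset N'$ be the corresponding domain, and identify $P$ with a domain in $M_i$. Put
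$$h_i=h'+\chi\,(g_i-h),$$
where $\chi$ is supported in the unchanged part and equals $1$ on a collar of $\partial P$. Then $h_i=g_i$ on the collar, and $h_i\to h'$ smoothly on $P'$.

Let $O$ be a neighborhood of the core circle, disjoint from the collar, with $\sigma(h')>0$ on $\overline O$. There is a smooth function $\zeta\ge0$ on $P'$ which vanishes exactly on $\partial P$ and has no critical points outside $O$. To find it, take a defining function of the boundary which is Morse outside a smaller neighborhood of the core, and move the finitely many critical points there into $O$ by an isotopy. Put $\psi=\kappa e^{-\Lambda/\zeta}$. Then
$$\Delta\psi=\psi\,\zeta^{-4}\big((\Lambda^2-2\Lambda\zeta)|\nabla\zeta|^2+\Lambda\zeta^2\Delta\zeta\big).$$
Fix $\Lambda$ so large that $\Delta\psi>0$ on $\operatorname{int}P'\setminus O$, for $h'$ and for all $h_i$ with $i$ large. Then fix $\kappa>0$ so small that $u=1-\psi\ge3/4$ and $\Delta_{h'}\psi+\sigma(h')u>0$ on $\overline O$. By \eqref{conf},
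$$\sigma(u^2h_i)=u^{-3}\big(\Delta_{h_i}\psi+\sigma(h_i)\,u\big).$$
On the collar this is at least $-\eps_iu^{-2}\ge-2\eps_i$. The rest of $P'$ lies in a compact subset of the interior, where the expression converges uniformly to a positive function.

The metric $g_i'=u^2h_i$ agrees with $g_i$ to infinite order along $\partial P$, so it extends by $g_i$ to a slightly larger domain. It satisfies (i) for a fixed $\delta$. Since $g_i'\to u^2h'$ smoothly, (ii) and (iii) also hold for a fixed $\delta$.
\end{proof}

\section{Proof of Main Theorem}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{general}]
The smoothing of Section 3 changes the metric by a bounded factor. By \cite{CGT}, the smoothed metric has injectivity radius at least some $\iota(v)>0$. After renaming $\eps$ we may thus assume that $g$ is $\eps$-regular, with injectivity radius at least $\iota$. Take $\eta,\delta$ from Proposition \ref{transplant}, and then $\delta_1,D$ from Lemma \ref{myers}. Assume that $\eps\le\min(\eta,\delta_1)$.

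Choose a maximal $(3/\delta)$-separated subset $\{x_j\}$ of $\{\sigma^*\le\eta\}$, and perform a $\delta$-surgery at each $x_j$. The domains $P_j$ are at distance at least $1/\delta>3$ from one another. We obtain a complete orbifold $(X,g')$, from which $M$ is recovered by surgery on circles. By Definition \ref{dsurg} it has bounded geometry and $\sigma(g')\ge-2\eps$, and $|Rm|$ and $|\nabla Rm|$ are bounded in terms of $\rho$ and $v$.

We claim that every point of $X$ lies within distance $D+4/\delta$ of
$$Z=\{\sigma(g')\ge\min(\delta,\delta_1)\}.$$
A point of $P_j'$ is within $1/\delta$ of $Z$. Any other point $x\notin Z$ is a point of $M$ with $\sigma(g)(x)<\delta_1$. By Lemma \ref{myers} and the maximality of $\{x_j\}$, a path in $M$ of length at most $D+3/\delta$ joins $x$ to some $x_j$. Until it first meets one of the domains $P_l$, it is also a path in $X$ of the same length. This proves the claim.

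None of these constants depends on $\eps$. So if $\eps$ is small in terms of $\rho$ and $v$, Lemma \ref{spread} gives a uniformly PIC metric of bounded geometry on $X$.

Now let $M$ be noncompact with $\sigma\ge0$, so that we may take $\eps=0$. Only finitely many $P_j$ meet a given compact set. Omit these surgeries. The claim remains true outside a compact subset of the new orbifold $X$, so it holds everywhere with a larger constant. As $\sigma(g')\ge0$, Lemma \ref{spread} applies whatever this constant is.
\end{proof}

\begin{proof}[Proof of Main Theorem]
If $M$ contains no $\RP^2$ with trivial normal bundle, the orbifold $X$ in Theorem \ref{general} is a manifold. It is compact exactly when $M$ is. The theorems of Chen--Tang--Zhu and Huang identify it. For the converse, the standard metrics on $\CP^2$ and $Q$ have $\sigma=0$ and $R>0$. The compact connected sums have PIC metrics, so Proposition \ref{examples}(ii) covers the other compact manifolds in the list.
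\end{proof}

\subsection{The volume bound is necessary}

The bound $R\ge\rho$ cannot be dropped from \eqref{hyp}, since any compact manifold satisfies the other conditions after a large dilation. The role of the volume bound is less obvious.

\begin{proposition}\label{collapse}
There are $\rho>0$ and a smooth manifold $M$ homeomorphic to $\CP^2\#\CP^2$ which has, for every $\eps>0$, a metric with $K\le1$, $R\ge\rho$ and $\sigma\ge-\eps$. By the proof of Corollary 1, $M$ is not in the list of the Main Theorem.
\end{proposition}

\begin{proof}
Give $\Sp^3$ the metric of a smooth convex hypersurface in $\R^4$ which is flat near three points $p_1,p_2,p_3$. On $\Sp^3\times\Sp^1$ we have $\sigma\ge0$ and $\sigma\not\equiv0$, so $L$ is positive. Its first eigenfunction does not depend on $\theta\in\Sp^1$. Apply Steps 2 and 3 of Proposition \ref{examples} to the circles $\{p_j\}\times\Sp^1$, but stop at $t=T+3$ without adding the discs. We obtain a metric
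$$g_Y+f^2d\theta^2\quad\text{on }Y\times\Sp^1,$$
where $Y$ is $\Sp^3$ with three balls removed. It has $|K|\le C$, $R\ge c>0$ and $\sigma\ge-Ce^{-T/2}$, with $C$ and $c$ independent of $T$. Near the boundary, $g_Y=g_{\Sp^2}+dt^2$ and $f$ is locally constant.

Let $E\to Y$ be the circle bundle with Euler numbers $1,1,-2$ on the oriented boundary spheres. It exists because these numbers have sum zero. Choose a connection form $\vartheta$ which near the boundary is pulled back from the homogeneous connection over $\Sp^2$. Consider the metrics $g_Y+\tau^2f^2\vartheta^2$ on $E$. In a local trivialization $\vartheta=d\theta+\beta$, and with $\theta'=\tau\theta$ the metric is $g_Y+f^2(d\theta'+\tau\beta)^2$. So the three curvature bounds persist, up to an arbitrarily small error, when $\tau$ is small.

Near $\partial E=\Sp^3\sqcup\Sp^3\sqcup\RP^3$ the metric is $dt^2+h_b$ with $b>0$ small. Here $h_b$ is the Berger metric over the unit two-sphere whose curvature operator has eigenvalues $1-3b^2,b^2,b^2$. For $0<b\le\frac12$ it has positive Ricci curvature and scalar curvature $2-2b^2\ge\frac32$, and $h_{1/2}$ is round. Extend each end by a long tube $dt^2+h_{b(t)}$ along which $b$ increases to $\frac12$. The curvature tensor of the tube differs from that of the product by $O(|(\log b)'|+|(\log b)''|)$, uniformly in $b$. So the errors are again as small as we wish. Close the two $\Sp^3$ ends by fixed convex caps with $R>0$. We obtain a compact oriented manifold $V$ with a round cylindrical collar of $\partial V=\RP^3$.

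The group $\pi_1(E)$ is generated by the fibre, which contracts in a boundary $\Sp^3$. So $V$ is simply connected. Since $\chi(V)=2$ and $\partial V$ is connected, $b_2(V)=1$. The intersection form is nondegenerate over $\mathbb Q$ because $\partial V$ is a rational homology sphere. Hence $V$ has signature $\pm1$. Glue two copies of $V$, with the same orientation, by an orientation reversing isometry of $\RP^3$. The result $M$ is simply connected, with $b_2=2$ and signature $\pm2$. By \cite{F} it is homeomorphic to $\CP^2\#\CP^2$. Its diffeomorphism type and the bounds for $K$ and $R$ do not depend on the parameters, while the lower bound for $\sigma$ can be made arbitrarily close to zero. A fixed rescaling finishes the proof.
\end{proof}

\section{Appendix}

\begin{lemma}\label{spread}
Given $\Lambda,\delta,D>0$ there is $\eps_0>0$ with the following property. Let $(X,g)$ be a four-orbifold of bounded geometry with $|Rm|+|\nabla Rm|\le\Lambda$ and $\sigma\ge-\eps_0$. Suppose that every point lies within distance $D$ of $Z=\{\sigma\ge\delta\}$. Then $g$ is conformal to a uniformly PIC metric of bounded geometry.
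\end{lemma}

\begin{proof}
All constants below depend only on $\Lambda,\delta,D$. Put $d=\operatorname{dist}(\cdot,Z)$. The function $\sigma$ is uniformly Lipschitz, so $\sigma\ge\delta/2$ on $\{d\le r\}$ for some $r\in(0,D)$. Choose a smooth function $0\le V\le1$ with bounded gradient, equal to $1$ on $\{d\le r/2\}$ and to $0$ on $\{d\ge r\}$.

By Laplacian comparison, $\Delta d\le C_0$ in the sense of distributions on $\{d>r/8\}$. Choose a smooth nondecreasing function $f$ with $f=0$ on $[0,r/4]$ and $f''+C_0f'\le-1$ on $[r/2,D]$. Then $-\Delta f(d)\ge1-C_1V$ on $X$ for some $C_1>0$. So $\bar w=C_1+f(d)$ satisfies
$$(-\Delta+V)\bar w\ge1,\qquad 0<\bar w\le C_2 .$$
Solve $(-\Delta+V)w=1$ directly if $X$ is compact, and otherwise as a limit of Dirichlet problems on an exhaustion. The maximum principle gives a smooth solution with $0\le w\le C_2$. Interior Schauder estimates in local uniformizing charts bound $\nabla w$ and $\nabla^2w$.

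Put $u=1+\kappa w$, where $\kappa=\min(1,\delta/4)/C_2$. Then $1\le u\le2$ and
$$Lu=\kappa-\kappa Vw+\sigma u .$$
On $\{d\le r\}$ this is at least $\kappa-\delta/4+\delta/2$. Elsewhere it is at least $\kappa-2\eps_0$. With $\eps_0=\kappa/4$, formula \eqref{conf} gives $\sigma(u^2g)\ge\kappa/16$. The bounds on $u$ show that $u^2g$ has bounded geometry.
\end{proof}

\end{document}
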